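\documentclass[aps,pra,onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\bP}{\boldsymbol{\Pi}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}

\begin{document}
\title{Reversal of the spin-to-orbital current ratio in strongly interacting\\ Bose-Einstein condensates in synthetic gauge fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The particle current of a spin-1/2 field has an orbital part and a part given by the curl of the spin density. In the ground state of a non-interacting Hall system the two cancel locally and leave the classical drift. For pseudospin-1/2 condensates it has been reported, on the basis of fully polarized states, that the spin part loses weight as the interaction grows. We prove that this trend is reversed in the actual mean-field ground state. In the drifting frame, the ratio of root-mean-square spin and orbital currents equals one without interactions, and is smaller than one as long as the interacting ground state is polarized. Full polarization is impossible, however, once the mean-field energy reaches 8.5 cyclotron energies. At strong enough coupling the ratio exceeds $\sqrt5/2$ in every ground state, so the spin term becomes the larger of the two. In addition, the mean-square departure of the local velocity from the classical drift is bounded at all interaction strengths. The estimates are uniform in the system size and assume no lattice structure.
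\end{abstract}
\maketitle

\section{Introduction}

The non-relativistic limit of the Dirac current contains a divergenceless term $\bJ_\sigma=\nabla\times\mathbf{s}/m$, where $\mathbf{s}$ is the spin density \cite{Nowakowski}. This term matters most in a magnetic field. In the lowest Landau level the orbital current $\bJ_{orb}$ is a pure magnetization current \cite{GMP}, which $\bJ_\sigma$ cancels point by point, and a similar cancellation occurs in a nonuniform field \cite{Sidler}. Interactions spoil the lowest-level relation by mixing Landau levels. The corrections have been computed perturbatively \cite{Rajaraman,Spasic}.

Bencomo Mart\'in and Mu\~noz Mateo \cite{BM} have recently studied the spin term in a pseudospin-1/2 Bose-Einstein condensate (BEC) in synthetic electric and magnetic fields. They showed that it makes the local velocity of the ideal gas equal to the classical drift. From a Thomas-Fermi ansatz and from numerical vortex states they concluded that the spin-to-orbital current ratio decreases with the interaction, so that the spin term survives mainly at the edges. All the interacting states they considered are fully polarized.

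A spinor condensate can also accommodate magnetic flux by filling the vortex cores of one component with the other. The onset of core filling has been studied for single vortices \cite{ABG,Catelani}. The resulting skyrmion textures have been observed \cite{Schweikhard}, and described by sigma models and vortex-peak energies \cite{KTU,Lamacraft,AMW}. Within the lowest Landau level, the optimal pairs of interlaced lattices were found by Mueller and Ho \cite{MH}, and their classification was proved by Luo and Wei \cite{LW}. To our knowledge, none of these works determines the weight of $\bJ_\sigma$ in the ground state when many Landau levels are mixed.

The aim of this paper is to settle that question at strong coupling for the model of Ref.~\cite{BM}. We first prove the decrease reported there, in the sense that the ratio is below its ideal-gas value in every polarized interacting ground state. We then show that the ground state depolarizes, and that the ratio eventually rises \emph{above} its ideal-gas value. The proof does not require finding the ground state. It combines a sum rule related to the Mermin-Ho relation \cite{MerminHo}, a completion of squares in the spirit of Belavin, Polyakov and Bogomolny \cite{BP}, a virial identity, and one explicit trial state.

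The control parameter is the ratio of mean-field to cyclotron energy. The regime of interest can therefore be reached in a dilute gas by lowering the synthetic magnetic field.

\section{Theoretical framework}

We consider a 2D condensate $\chi=[\chi_\up\ \chi_\dn]^T$ with gyromagnetic factor 2 and spin-independent interaction strength $g\ge0$, in a uniform field $B_z$. The cyclotron frequency is $\omega_B=qB_z/m>0$ and the magnetic length is $\ell_B=\sqrt{\hbar/m\omega_B}$. We set $\hbar=m=\omega_B=1$ and measure the density $\rho=|\chi|^2=\rho_\up+\rho_\dn$ in units of its mean $\bar\rho$. The only coupling constant is then
\begin{equation}
\gamma=g\bar\rho/\hbar\omega_B .
\end{equation}
Let $\bP=-i\nabla-(0,x)$ and $\Pi_\pm=\Pi_x\pm i\Pi_y$, so that $[\Pi_x,\Pi_y]=i$ and $\Pi_\mp\Pi_\pm=\bP^2\mp1$.

To isolate the bulk we impose $\chi(x+L_x,y)=e^{iL_xy}\chi(x,y)$ and $\chi(x,y+L_y)=\chi(x,y)$. The sides $L_x,L_y$ are arbitrary multiples of $2\sqrt{2\pi}\approx5.01$. Walls are added in Sec.~\ref{sec:walls}. We write $\av{\cdot}$ for the spatial average and $\|X\|^2=\av{|X|^2}$.

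A ground state minimizes, under the constraint $\av\rho=1$, the energy per particle $K+U$, where
\begin{equation}
K=\tfrac12\|\boldsymbol\sigma\cdot\bP\chi\|^2=\tfrac12\|\bP\chi\|^2-\av{s_z},\qquad
U=\frac\gamma2\|\rho-1\|^2 .
\end{equation}
Here $s_z=(\rho_\up-\rho_\dn)/2$, and the constant $\gamma/2$ has been dropped. We call the minimum $\varepsilon(\gamma)$. By the direct method and elliptic regularity, ground states exist and are smooth. They solve the nonlinear Pauli equation
\begin{equation}
\tfrac12(\bP^2-\sigma_z)\chi+\gamma\rho\chi=\mu\chi,\qquad \mu=\gamma+K+2U .
\label{eq:GP}
\end{equation}

With $\nabla^\perp=(\partial_y,-\partial_x)$, the in-plane current and the ratio that we study are
\begin{equation}
\bJ=\bJ_{orb}+\bJ_\sigma=\mathrm{Re}\,(\chi^\dagger\bP\chi)+\nabla^\perp s_z,\qquad
R=\frac{\|\bJ_\sigma\|}{\|\bJ_{orb}\|}.
\end{equation}
The $z$ component of $\nabla\times\mathbf s$ vanishes in polarized states, and including it could only increase $R$ in the others. Since $J_x+iJ_y=\chi_\up^*\Pi_+\chi_\up+(\chi_\dn^*\Pi_-\chi_\dn)^*$, the Cauchy-Schwarz inequality gives
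\begin{equation}
\av{|\bJ|^2/\rho}\le 2K .
\label{eq:JK}
\end{equation}

{\it Electric field.$-$} If $\chi$, extended to the plane, solves the time-dependent equation, then $e^{i(v_dy-v_d^2t/2)}\chi(x,y-v_dt,t)$ solves it in the potential $qE_xx$, with $v_d=E_x/B_z$. This boost adds $\rho v_d\hat{\mathbf y}$ to $\bJ_{orb}$ and only translates $\bJ_\sigma$. We therefore work in the drifting frame. There the left side of Eq.~\eqref{eq:JK} is the mean-square departure, per particle, of the local velocity from the classical drift.

\subsection{A sum rule for the component velocities}

Where $\rho_j>0$, with $j=\up,\dn$, the velocity $\bv_j=\mathrm{Re}(\chi_j^*\bP\chi_j)/\rho_j$ has curl $-1$. Let $F$ be a periodic Lipschitz function with $|F|\le\mathrm{const}\times\rho_j$ and $|\nabla F|\le\mathrm{const}\times\sqrt{\rho_j}\,|\bP\chi|$. Then
\begin{equation}
\av{\bv_j\cdot\nabla^\perp F}=-\av F ,
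\label{eq:sum}
\end{equation}
whatever the number and position of the vortices. The integrand is taken to be zero where $\rho_j=0$.

To see this, multiply $F$ by a smooth cutoff that rises from 0 to 1 as $\rho_j$ goes from $\epsilon$ to $2\epsilon$, and integrate by parts. The term with the gradient of the cutoff is bounded by a constant times $|\bP\chi|^2$ and is supported on $\epsilon\le\rho_j\le2\epsilon$. It vanishes as $\epsilon\to0$, and the other terms converge by dominated convergence.

\section{The synthetic Hall system}

At $\gamma=0$ the ground states have $K=0$, hence $\bJ=0$ and $R=1$, as found in Ref.~\cite{BM}. The Thomas-Fermi strip of that work has $R=\sqrt{35/32}/\mu_{eff}$, which tends to zero as its effective chemical potential $\mu_{eff}$ grows. In contrast, we prove that the following holds for every ground state and all the sizes $L_x,L_y$ specified above.

\begin{itemize}
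\item[(i)] For all $\gamma\ge0$, $\av{|\bJ|^2/\rho}\le\min(0.181\,\gamma,\ 0.677)$.

\item[(ii)] The state is fully polarized, $\chi_\dn\equiv0$, if $\gamma\le0.84$, and is not if $\gamma\ge8.5$. Whenever it is fully polarized and $\gamma>0$, one has $R<1$.

\item[(iii)] There is a number $\gamma_*$, independent of $L_x$ and $L_y$, such that for $\gamma\ge\gamma_*$
\begin{equation}
\|\bJ_\sigma\|^2\ \ge\ \frac54\,\|\bJ_{orb}\|^2+\frac1{100},\qquad\text{and so}\qquad R>\frac{\sqrt5}{2}.
\label{eq:main}
\end{equation}
In this regime $\av{\rho_\dn}>0.05$ and $\av{|\bJ|^2/\rho}<0.18$.
\end{itemize}

Equation \eqref{eq:main} is the main result. All three statements use the variational bound of Appendix~\ref{app:trial},
\begin{equation}
K+U=\varepsilon(\gamma)\le\min(0.0902\,\gamma,\ 0.3382).
\label{eq:upper}
\end{equation}
Statement (i) follows at once from Eqs.~\eqref{eq:JK} and \eqref{eq:upper}.

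\subsection{The polarized Hall system}

Since $\bP^2\ge1$, the lower component of Eq.~\eqref{eq:GP} forces $\chi_\dn\equiv0$ when $\mu<1$. This is the case for $\gamma\le0.84$, because $\mu\le\gamma+2\varepsilon\le1.1804\,\gamma$.

Now let $\chi=[\psi\ 0]^T$ be a ground state with $\gamma>0$. Put $\hat H=\frac12(\bP^2-1)+\gamma\rho-\mu$, so that $\hat H\psi=0$. Transferring a small amplitude $\varphi$ to the lower component, at fixed norm, changes the energy by $\av{\varphi^*(\hat H+1)\varphi}$ to second order. Hence $\hat H+1\ge0$.

We test this condition with $\varphi=\Pi_\pm\psi$. The commutators $[\bP^2/2,\Pi_\pm]=\mp\Pi_\pm$ and $[\rho,\Pi_\pm]=i(\partial_x\pm i\partial_y)\rho$, together with $\psi^*\bP\psi=\bJ_{orb}-\frac i2\nabla\rho$, give
\begin{equation}
0\le(1\mp1)\|\Pi_\pm\psi\|^2-2\gamma\av{|\bJ_\sigma|^2\pm\bJ_{orb}\cdot\bJ_\sigma}.
\label{eq:test}
\end{equation}
Equation \eqref{eq:sum} with $F=\rho^2$ and with $F=\rho^{3/2}$ gives
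\begin{equation}
\av{\bJ_{orb}\cdot\bJ_\sigma}=-\tfrac14\av{\rho^2},\qquad
1\le\av{\rho^{3/2}}\le3\|\bJ_\sigma\|\sqrt{1+2K},
\label{eq:polsum}
\end{equation}
where we used $\|\sqrt\rho\,\bv_\up\|^2\le\|\bP\psi\|^2=1+2K$.

The upper sign in Eq.~\eqref{eq:test} says that $\av{\bJ\cdot\bJ_\sigma}\le0$, or equivalently
\begin{equation}
\|\bJ_{orb}\|^2\ge\|\bJ_\sigma\|^2+\|\bJ\|^2 .
\end{equation}
If $\bJ$ vanished identically, so would $\Pi_+\psi$. Equation \eqref{eq:GP} would then give $(\gamma\rho-\mu)\psi=0$, and $\rho$ would be constant, in contradiction with Eq.~\eqref{eq:polsum}. Thus $R<1$.

The lower sign, with $\|\Pi_-\psi\|^2=2+2K$, gives $\gamma(\av{\rho^2}+4\|\bJ_\sigma\|^2)\le8(1+K)$. By Eqs.~\eqref{eq:upper} and \eqref{eq:polsum},
\begin{equation}
\gamma\le\frac{8(1+K)}{1+\dfrac{4}{9(1+2K)}}<8.5 .
\end{equation}
This proves (ii). For $\gamma\ge8.5$ the spin direction must vary in space, since any uniform direction other than $+z$ only adds Zeeman energy.

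\subsection{The strongly interacting Hall system}

From here on $C$ denotes constants independent of $\gamma$, of the size and of the ground state. The same holds for the constants implied by $O(\cdot)$. Appendix~\ref{app:density} shows that the fluid becomes incompressible: there is a size-independent $\kappa>0$ such that, for $\gamma\ge1$,
\begin{equation}
\rho\le3,\qquad
\delta^2\equiv\|\nabla\sqrt\rho\|^2+\av{|\rho-1|\,|\bP\chi|^2}\le C\gamma^{-\kappa}.
\label{eq:delta}
\end{equation}

We describe the texture by the local minority fraction $f=\rho_\dn/\rho$, and define
\begin{equation}
n=1-2f,\quad h=f(1-f),\quad
\bu=(1-f)\bv_\up+f\bv_\dn,\quad \bw=\bv_\up-\bv_\dn,\quad \bu_\sigma=-\nabla^\perp f .
\end{equation}
Note that $4h=1-n^2$. The currents are $\bJ_{orb}=\rho\bu$ and $\bJ_\sigma=\rho\bu_\sigma+\frac n2\nabla^\perp\rho$, so
\begin{equation}
\|\bJ_{orb}\|^2=\av{\rho u^2}+O(\delta),\quad
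\|\bJ_\sigma\|^2=\av{\rho u_\sigma^2}+O(\delta),\quad
\av{|\bJ|^2/\rho}=\av{\rho|\bu+\bu_\sigma|^2}+O(\delta).
\label{eq:conv}
\end{equation}
The kinetic energy takes the usual sigma-model form \cite{KTU},
\begin{equation}
K=\tfrac12\|\nabla\sqrt\rho\|^2+\Big\langle\rho\Big[\frac{u_\sigma^2}{8h}+\frac{u^2}2+\frac{h\,w^2}2+f-\frac12\Big]\Big\rangle .
\label{eq:K}
\end{equation}
The gradient of a component vanishes almost everywhere on its zero set, and the terms containing $\bu_\sigma$ or $\bw$ are set to zero there.

Given bounded, piecewise continuous functions $a(f)$ and $b(f)$, let
\[
F_\up(f)=\int_f^1[b(s)+(1-s)a(s)]\,ds,\qquad F_\dn(f)=\int_0^f[b(s)-s\,a(s)]\,ds .
\]
Then $F_\up'\bv_\up+F_\dn'\bv_\dn=-(a\bu+b\bw)$. The functions $\rho F_j$ are admissible in Eq.~\eqref{eq:sum}, because $|\rho F_j|\le C\rho_j$ and $\rho|\nabla f|\le2\sqrt{\rho h}\,|\bP\chi|$. The terms $F_j\bv_j\cdot\nabla^\perp\rho$ are bounded by $C|\bP\chi||\nabla\sqrt\rho|$. Adding the two sum rules, we get
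\begin{equation}
-\av{\rho\,\bu_\sigma\cdot(a\bu+b\bw)}=\Lambda-\Big\langle\rho\int_0^fa\Big\rangle+O(\delta),\qquad
\Lambda=\int_0^1[b+(1-f)a]\,df .
\label{eq:top}
\end{equation}

This relation allows us to complete squares in Eq.~\eqref{eq:K}. Define
\begin{equation}
(\nu,\ h\lambda)=
\begin{cases}
\big(1,\ n/2\big), & f\le1/4,\\[2pt]
\big(1/(2\sqrt f),\ \sqrt f/2\big), & f\ge1/4 .
\end{cases}
\label{eq:nu}
\end{equation}
These functions satisfy $\nu^2+h\lambda^2=1/4h$. The choice $a=\nu$, $b=h\lambda$ has $\Lambda=13/16$, and yields
\begin{equation}
K=\frac5{16}+\Big\langle\rho\Big[\tfrac12|\bu+\nu\bu_\sigma|^2+\tfrac h2|\bw+\lambda\bu_\sigma|^2+\big(\sqrt f-\tfrac12\big)_+^2\Big]\Big\rangle+O(\delta),
\label{eq:BPS}
\end{equation}
where $(\cdot)_+$ is the positive part. Hence
\begin{equation}
0.3125\le\lim_{\gamma\to\infty}\varepsilon(\gamma)\le0.3382 .
\end{equation}

Equation \eqref{eq:BPS} shows the mechanism behind our result. The energy favors $\bu_\sigma=-\bu/\nu$. Outside the skyrmion cores, where $f\le1/4$, this is the same local cancellation as in the ideal gas. Inside the cores the favored spin velocity is larger than the orbital one by the factor $2\sqrt f$.

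Two other choices of $a$ and $b$ prove the last sentence of (iii). First, take $a=2$, $b=\frac12\sqrt{1-16f}$ for $f\le1/16$, and $a=1/(2\sqrt f)$, $b=\sqrt f/2$ otherwise. Then $a^2+b^2/h\le1/4h$, so the three velocity terms in Eq.~\eqref{eq:K} sum to at least $-\bu_\sigma\cdot(a\bu+b\bw)$. Since $a\le2$ and $\Lambda=685/768$, we find
\[
K\ge0.3919-\av{\rho_\dn}-C\delta,\qquad\text{hence}\qquad \av{\rho_\dn}\ge0.0537-C\delta .
\]
Second, $n^2u_\sigma^2/8h+hw^2/2\ge-\frac12|n|\,\bu_\sigma\cdot\bw$. With $a=1$ and $b=|n|/2$, for which $\Lambda=3/4$, this gives
\[
K-\tfrac12\av{\rho|\bu+\bu_\sigma|^2}\ge\tfrac14-C\delta,\qquad\text{hence}\qquad \av{|\bJ|^2/\rho}\le0.1764+C\delta .
\]

\subsection{Reversal of the current ratio}

The squares in Eq.~\eqref{eq:BPS} are not known to be small enough to imply $R>1$. We also need the fact that a ground state is stationary under local transfers of population.

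For a Lipschitz function $\eta(f)$, vary $\chi$ in the direction $\frac12\eta\,[f\chi_\up,\ -(1-f)\chi_\dn]^T$. This is a Lipschitz, gauge-covariant function of $\chi$, so it is an admissible variation. To first order it leaves $\rho$, $\bv_\up$ and $\bv_\dn$ unchanged. It changes $f$ by $-h\eta$, $\bu$ by $h\eta\bw$, and $\bu_\sigma$ by $-(n\eta+h\eta')\bu_\sigma$. Stationarity of Eq.~\eqref{eq:K} gives the virial identity
\begin{equation}
\Big\langle\rho\Big[-\Big(\frac{n\eta}{8h}+\frac{\eta'}4\Big)u_\sigma^2+h\eta\Big(\bu\cdot\bw-\frac n2w^2-1\Big)\Big]\Big\rangle=0 .
\label{eq:virial}
\end{equation}

Consider the combination
\begin{equation}
T=K+\tfrac3{10}\av{\rho u_\sigma^2}-\tfrac38\av{\rho u^2}.
\end{equation}
Adding Eq.~\eqref{eq:virial} and dropping $\frac12\|\nabla\sqrt\rho\|^2$, we obtain
\begin{equation}
T\ge\Big\langle\rho\Big[\frac\alpha2u_\sigma^2+\frac12Q(\bu,\bw)+f-h\eta-\frac12\Big]\Big\rangle,
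\label{eq:T}
\end{equation}
where
\begin{equation}
c=1-n\eta,\qquad \alpha=\frac c{4h}-\frac{\eta'}2+\frac35,\qquad
Q(\bu,\bw)=\tfrac14u^2+2h\eta\,\bu\cdot\bw+hc\,w^2 .
\end{equation}
With $\nu$ and $\lambda$ from Eq.~\eqref{eq:nu}, now set
\begin{equation}
a=\tfrac14\nu+h\lambda\eta,\qquad b=h\eta\nu+h\lambda c,\qquad W(f)=f-h\eta-\int_0^fa .
\label{eq:ab}
\end{equation}
Then
\[
Q(\bu+\nu\bu_\sigma,\bw+\lambda\bu_\sigma)=Q(\bu,\bw)+2\bu_\sigma\cdot(a\bu+b\bw)+(a\nu+b\lambda)u_\sigma^2,
\]
and Eqs.~\eqref{eq:top} and \eqref{eq:T} give
\begin{equation}
T\ge\Lambda-\frac12+\Big\langle\rho\Big[\tfrac12Q(\bu+\nu\bu_\sigma,\bw+\lambda\bu_\sigma)+\tfrac12(\alpha-a\nu-b\lambda)u_\sigma^2+W\Big]\Big\rangle-C\delta .
\label{eq:T2}
\end{equation}

We choose the continuous function
\begin{equation}
\eta(f)=
\begin{cases}
\frac12+\frac35f+\frac45f^2, & f\le1/4,\\[3pt]
\frac34+\frac45f-\frac1{8\sqrt f}, & f\ge1/4 .
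\end{cases}
\label{eq:eta}
\end{equation}
The elementary algebra of Appendix~\ref{app:algebra} shows that for this choice
\begin{equation}
Q\ge0,\qquad \alpha\ge a\nu+b\lambda,\qquad W\ge-\frac1{30000},\qquad \Lambda=\frac{101}{120}.
\label{eq:four}
\end{equation}
Hence $T\ge0.3416-C\delta$, whereas $K\le0.3382$. By Eq.~\eqref{eq:conv},
\begin{equation}
\|\bJ_\sigma\|^2-\frac54\|\bJ_{orb}\|^2=\frac{10}3(T-K)+O(\delta)\ \ge\ 0.0113-C\gamma^{-\kappa/2}.
\end{equation}
This proves Eq.~\eqref{eq:main} and completes the proof of (iii).

\section{The confined system}
\label{sec:walls}

Reference \cite{BM} uses a channel that is periodic in $y$. Statement (iii) also holds in such a channel, with hard walls at $x=0$ and $x=L_x$, provided that $L_x\ge\gamma$ and $\gamma_*$ is enlarged if necessary. The condition on the width makes the edge currents negligible, so the excess of spin current comes from the bulk.

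Let $\varepsilon_w$ be the minimum energy with walls. Channel states are admissible on the torus, so $\varepsilon_w\ge\varepsilon$. Conversely, multiply a torus ground state by a function $k(x)$ that rises linearly from 0 to 1 within a distance $\gamma^{-1/2}$ of the walls. We have
\[
\|\bP(k\chi)\|^2=\mathrm{Re}\av{k^2\chi^\dagger\bP^2\chi}+\av{\rho\,k'^2},
\]
and $|\bP^2\chi|\le C\gamma$ by Eq.~\eqref{eq:GP} and $\rho\le3$. The energy integrand thus changes by $O(\gamma)$ on an area fraction $2/(\sqrt\gamma L_x)$. After normalization, $\varepsilon_w\le\varepsilon+C\sqrt\gamma/L_x\le\varepsilon+C\gamma^{-1/2}$.

Using a channel ground state as a trial state at $\gamma/2$, and then Eq.~\eqref{eq:Ddecay} below, we find
\[
U\le2[\varepsilon_w(\gamma)-\varepsilon_w(\gamma/2)]\le C\gamma^{-\kappa}+C\gamma^{-1/2}.
\]
The derivations of Eqs.~\eqref{eq:sum}, \eqref{eq:virial} and \eqref{eq:deltaU} produce no boundary terms, because $\chi$ and its $y$ derivatives vanish on the walls. Hence $\delta\to0$ as $\gamma\to\infty$, and the proof of (iii) applies unchanged.

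\section{Conclusions}

The spin-to-orbital current ratio of a synthetic Hall condensate is not monotonic in the interaction. It starts at one, falls below one while the gas is polarized, and exceeds $\sqrt5/2$ at strong coupling. Repulsion suppresses the gradients of the total density, but the magnetic flux is then carried by a spin texture, and $s_z$ still varies on the scale of $\ell_B$. The spin term therefore remains a leading contribution in the bulk. The root-mean-square departure from the classical drift never exceeds $0.83\,\omega_B\ell_B$, and is below $0.43\,\omega_B\ell_B$ at strong coupling.

These results do not conflict with the numerical states of Ref.~\cite{BM}, whose reported chemical potentials reach $2.8\,\hbar\omega_B$. They show that the trend seen there cannot be extrapolated to the Thomas-Fermi regime.

We have worked within mean-field theory and with equal scattering lengths. We have not evaluated $\gamma_*$, we have only bracketed the onset of depolarization, and we do not claim that $5/4$ is optimal. Because the total $s_z$ is conserved, reaching the ground state in an experiment requires spin relaxation or preparation at the right magnetization. The minority population and the profile of $s_z$, which fixes $\bJ_\sigma$, could then be read from spin-resolved images.

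\appendix

\section{Variational states}
\label{app:trial}

Let $\vartheta_k(Z)$ be the Jacobi theta functions of nome $e^{-\pi}$, with $Z=\sqrt{\pi/2}\,(y-ix)$. The functions $\psi_k=e^{-x^2/2}\vartheta_k(Z)$, $k=1,3$, satisfy $\Pi_+\psi_k=0$ and our boundary conditions. Their moduli are periodic on a square cell of area $2\pi$. Their zeros are simple, and lie at the corners and at the center of the cell, respectively. This is the interlaced square lattice of Ref.~\cite{MH}.

The state $\psi_3$ has the Abrikosov ratio $\av{|\psi_3|^4}/\av{|\psi_3|^2}^2=\beta=\vartheta_3(0)^2=1.18034\ldots$ \cite{Abrikosov}. Used as a polarized trial state, it gives $\varepsilon\le\gamma(\beta-1)/2\le0.0902\,\gamma$.

For the second bound, put $\zeta=\psi_1/\psi_3$ and $t=|\zeta|^2=e^{2\tau}$, and define
\begin{equation}
\chi_0=\Big[\sqrt{1-f}\,\frac{\psi_1}{|\psi_1|},\ \ \sqrt f\,\frac{\psi_3}{|\psi_3|}\Big]^T,\qquad
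f=\begin{cases}(1+2t)^{-2},&t\le1,\\ 1/(9t),&t\ge1 .\end{cases}
\end{equation}
This state is Lipschitz, including at the zeros of $\psi_1$ and $\psi_3$. It has $\rho=1$, so $U=0$, and
\begin{equation}
K[\chi_0]=\Big\langle\frac{|\nabla f|^2}{8h}+\frac{v_\up^2}2+\frac f2\,(w^2-2\bw\cdot\bv_\up)+f\Big\rangle-\frac12 ,
\end{equation}
with $\bv_\up=-\nabla^\perp\ln|\psi_1|$ and $\bw=-\nabla^\perp\tau$.

We use two classical identities for this nome \cite{WW}:
\begin{equation}
\Big(\frac{d\zeta}{dZ}\Big)^2=\frac{\beta^2}2(1-\zeta^4),\qquad
\vartheta_3(0)=\sqrt2\,e^{-\pi/12}\prod_{l\ge1}(1-e^{-2\pi l}).
\label{eq:theta}
\end{equation}

Let $\mathcal A$ be the fraction of the area lying below a given level of $\tau$. Away from the zeros, $\nabla^2\ln|\psi_k|=-1$. The fluxes per cell of $\nabla\tau$ and $\nabla\ln|\psi_1|$ through a level line are therefore $2\pi$ and $2\pi(1-\mathcal A)$. For a function $p(\tau)$ the coarea formula gives
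\[
\av{p\,w^2}=\int p\,d\tau,\qquad \av{p\,\bw\cdot\bv_\up}=\int p\,(1-\mathcal A)\,d\tau .
\]

Remove the small cores $\tau<-\tau_0$. By Green's formula, the rest of the cell contributes to $\av{v_\up^2}$ the amount
\[
\tau_0+\av{\ln|\psi_1|}-\ln\vartheta_3(0)+o(1)=\tau_0-\tfrac12\ln2+o(1).
\]
Here we used $\av{\ln|\psi_1|}=\av{\ln|\psi_3|}=-\pi/12+\sum_l\ln(1-e^{-2\pi l})$, which follows from Jacobi's product for $\vartheta_3$ on $|x|<\sqrt{\pi/2}$. Letting $\tau_0\to\infty$,
\begin{equation}
K[\chi_0]=-\frac12-\frac{\ln2}4+\int\frac{(\partial_\tau f)^2}{8h}d\tau+\frac12\int_{-\infty}^0(1-f)\,d\tau-\frac12\int_0^\infty f\,d\tau
+\int_0^\infty\mathcal A\,\Big(\frac f{2t}-\partial_tf\Big)dt .
\label{eq:K0}
\end{equation}
The three terms integrated over $\tau$ equal, in order and with their prefactors,
\[
\tfrac23-\ln\tfrac32+\tfrac14\ln\tfrac98,\qquad \tfrac16+\tfrac14\ln3,\qquad -\tfrac1{36}.
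\]

The elliptic function $\zeta$ covers the sphere twice every two cells. By Eq.~\eqref{eq:theta}, its values are distributed with density $2/(\pi^2\beta^2|1-\zeta^4|)$. This measure is invariant under $\zeta\to1/\zeta$, so $\mathcal A(1/t)=1-\mathcal A(t)$. Equation \eqref{eq:K0} becomes
\begin{equation}
K[\chi_0]=\frac{17}{36}-\frac{\ln3}4+\int_0^1\mathcal A\,G\,dt,\qquad
G=\frac1{2t(1+2t)^2}+\frac4{(1+2t)^3}-\frac16\ \ge\ \frac1{27}.
\end{equation}

Averaging $|1-\zeta^4|^{-1}$ over $\arg\zeta$ gives, for $t<1$,
\[
\mathcal A'(t)=\frac2{\pi\beta^2}\sum_{l\ge0}\binom{2l}{l}^2\frac{t^{4l}}{16^l}.
\]
All the coefficients are positive, $\mathcal A(1)=1/2$, and $2/\pi\beta^2<0.457$. Therefore $\mathcal A\le0.457\,t+0.043\,t^5$ on $[0,1]$. Since $\int_0^1tG\,dt=11/36$ and $\int_0^1t^5G\,dt=\frac79-\frac{11}{16}\ln3$, we conclude that
\begin{equation}
K[\chi_0]\le0.19757+0.13964+0.00097<0.3382 .
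\end{equation}

\section{Incompressibility of the ground state}
\label{app:density}

Let $\gamma\ge1$. At a maximum of $\rho$, the identity $\nabla^2\rho=2|\bP\chi|^2-2\,\mathrm{Re}\,\chi^\dagger\bP^2\chi$ and Eq.~\eqref{eq:GP} give $\gamma(\rho-1)\le K+2U+\frac12<2$. Thus $\rho\le3$. Equation \eqref{eq:GP} then gives $\|\bP^2\chi\|\le CX$, where $X=1+\gamma\|\rho-1\|$.

Integration by parts with $[\Pi_x,\Pi_y]=i$ shows that
\[
\sum_{k,l}\|\Pi_k\Pi_l\chi\|^2=\|\bP^2\chi\|^2+2,\qquad
\av{|\bP\chi|^4}\le C\max|\chi|\,\av{|\bP\chi|^4}^{1/2}\Big(\sum_{k,l}\|\Pi_k\Pi_l\chi\|^2\Big)^{1/2}.
\]
Hence both $\av{|\bP\chi|^4}^{1/2}$ and $\|\nabla^2\rho\|$ are at most $CX$. We also have
\[
\|\nabla\rho\|^2=-\av{(\rho-1)\nabla^2\rho},\qquad
|\nabla\sqrt\rho|^2\le\tfrac14|\nabla\rho|^2+|\rho-1|\,|\bP\chi|^2 .
\]
The Cauchy-Schwarz inequality now yields
\begin{equation}
\delta^2+\av{|\rho-1|}\le CX\|\rho-1\|\le C\,(U+1/\gamma).
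\label{eq:deltaU}
\end{equation}

It remains to show that $U\to0$ uniformly in the size. Let $\varepsilon_\infty\le0.3382$ be the infimum of $K$ over states with $\rho\equiv1$, and put $D(\gamma)=\varepsilon_\infty-\varepsilon(\gamma)\ge0$. As in Struwe's monotonicity argument \cite{Struwe}, using $\chi$ as a trial state at $\gamma/2$ gives
\begin{equation}
U\le2[D(\gamma/2)-D(\gamma)].
\label{eq:UD}
\end{equation}

For a bound in the other direction we use a gauge-covariant form of the averaged projection of Hardt, Kinderlehrer and Lin \cite{HKL}. Let $(z_1,z_2)$ be uniformly distributed in the ball of radius $1/4$ of $\mathbb C^2$. Let $0\le k(\rho)\le1$ be smooth, equal to 1 for $\rho\le1/4$ and to 0 for $\rho\ge1/2$. Define
\[
\xi=\chi-k(\rho)M\chi_0,\qquad M=\begin{pmatrix}z_1&-z_2^*\\ z_2&z_1^*\end{pmatrix}.
\]
At each point $M\chi_0$ is uniformly distributed in the same ball. The expectation of $|\xi|^{-2}$ is at most $C$ everywhere, since $|\xi|\ge1/4$ where $\rho\ge1/4$, and an inverse square is locally integrable in four dimensions. A zero of the Lipschitz field $\xi$ would make $\av{|\xi|^{-2}}$ diverge, so $\xi$ almost surely has none.

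The state $\tilde\chi=\xi/|\xi|$ is thus admissible. It has unit density and satisfies $|\bP\tilde\chi|\le|\bP\xi|/|\xi|$. Where $\rho\ge1/2$, this gives $|\bP\tilde\chi|^2\le(1+2|\rho-1|)|\bP\chi|^2$. Where $\rho<1/2$, the expectation of $|\bP\tilde\chi|^2$ is at most $C|\rho-1|(1+|\bP\chi|^2)$. The spin density changes everywhere by at most $C|\rho-1|$. Taking the expectation of the energy and using Eq.~\eqref{eq:deltaU},
\begin{equation}
D(\gamma)\le C_1(U+1/\gamma),
\end{equation}
where we may take $C_1\ge1$.

Together with Eq.~\eqref{eq:UD}, this gives $D(\gamma)\le\theta\,[D(\gamma/2)+1/2\gamma]$, with $\theta=2C_1/(1+2C_1)\in(\frac12,1)$. Iterating, and using $D\le0.3382$, we obtain
\begin{equation}
D(\gamma)\le C\gamma^{-\kappa},\qquad \kappa=\log_2(1/\theta).
\label{eq:Ddecay}
\end{equation}
Equations \eqref{eq:deltaU} and \eqref{eq:UD} now give Eq.~\eqref{eq:delta}.

\section{Verification of Eq.~\eqref{eq:four}}
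\label{app:algebra}

{\it Positivity of $Q$.$-$} We need $c-4h\eta^2=1-n\eta-(1-n^2)\eta^2\ge0$. This expression is concave in $\eta$. It equals 1 at $\eta=0$, and $n^2[\frac14+(1-n/2)^2]$ at $\eta=1-n/2=\frac12+f$. It is therefore enough to check that $0\le\eta\le\frac12+f$.

The lower bound is clear. For $f\le1/4$ the upper bound reduces to $f\le1/2$. For $f\ge1/4$ it follows from the inequality of arithmetic and geometric means:
\[
\frac f5+\frac1{16\sqrt f}+\frac1{16\sqrt f}\ge\frac3{1280^{1/3}}>\frac14 .
\]

{\it The range $f\le1/4$.$-$} Here $n\eta=\frac12-\frac25f-\frac25f^2-\frac85f^3$, and Eq.~\eqref{eq:ab} gives
\begin{align*}
a&=\tfrac14+\tfrac12n\eta=\tfrac12-\tfrac15f-\tfrac15f^2-\tfrac45f^3,\\
b+(1-f)a&=\tfrac34-\tfrac12f-\tfrac1{10}f^2-\tfrac85f^4,\\
\alpha-a\nu-b\lambda&=\tfrac{27}{20}-2n\eta-\tfrac12\eta'=\tfrac1{20}+\tfrac45f^2+\tfrac{16}5f^3>0,\\
W&=f^4-\tfrac2{15}f^3\ \ge\ W(\tfrac1{10})=-\tfrac1{30000}.
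\end{align*}
This range contributes $821/4800$ to $\Lambda$.

{\it The range $f\ge1/4$.$-$} With $r=\sqrt f$,
\begin{align*}
a&=\frac1{8r}-\frac1{16}+\frac38r+\frac25r^3,\\
b+(1-f)a&=\frac1{8r}-\frac1{16}+\frac34r+\frac25r^3,\\
4h\alpha&=\frac14-\frac r8+\frac32r^2+\frac45r^4=4h(a\nu+b\lambda).
\end{align*}
This range contributes $1073/1600$ to $\Lambda$, so the total is $\Lambda=101/120$. Finally, in terms of $d=r-\frac12\ge0$,
\[
W=\frac7{3840}-\frac3{160}d+\frac9{40}d^2+\frac98d^3+\frac{51}{20}d^4+\frac{56}{25}d^5+\frac45d^6 .
\]
The first three terms form a quadratic with negative discriminant, so $W>0$ in this range.

\end{document}
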